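\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Number of vertices in FFLV polytopes]
{Number of vertices in Feigin--Fourier--Littelmann--Vinberg polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the vertices of Feigin--Fourier--Littelmann--Vinberg polytopes of type $A$.
For every weight, their number is obtained by iterating one explicit linear operator.
It equals the number of vertices of the Gelfand--Zetlin polytope if and only if the
weight has at most three distinct parts. For regular weights of $GL_n$, it is
$\exp((\gamma+o(1))n^2)$ for a constant $\gamma$, and it exceeds the Gelfand--Zetlin
number by a factor exponential in $n^2$.
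\end{abstract}
\maketitle

\section{Introduction and statement of results}

Feigin--Fourier--Littelmann--Vinberg (FFLV) polytopes label bases of irreducible
representations \cite{FFL} and occur as Newton--Okounkov polytopes of flag varieties
\cite{K}. Fix integers $\lambda_1\le\dots\le\lambda_n$. Let $\Pi$ be the set of pairs
$(a,b)$ with $1\le a\le b\le n$. The pairs with $a<b$ are called \emph{roots}. For
$p,q\in\Pi$, write $p\prec q$ if $q$ is obtained from $p$ by adding $1$ to one
coordinate. The polytope $FFLV(\lambda)$ consists of all nonnegative functions $u$ on
the roots such that
$$
u_{p_1}+\dots+u_{p_r}\le\lambda_j-\lambda_i
\quad\text{whenever}\quad (i,i)\prec p_1\prec\dots\prec p_r\prec(j,j).
$$
The Gelfand--Zetlin polytope $GZ(\lambda)$ consists of all functions $u$ on $\Pi$ with
$u_{a,a}=\lambda_a$ and $u_p\le u_q$ for $p\prec q$. The two polytopes have the same
Ehrhart polynomial \cite{ABS}. Let $F(\lambda)$ and $V(\lambda)$ be their respective
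numbers of vertices. For $\lambda=(1,2,\dots,n)$, we write $F_n$ and $V_n$.

Gusev, Kiritchenko and Timorin \cite{GKT} computed $V(\lambda)$ by projecting the
polytope to a cube, counting vertices in the fibers, and recording the result as a
linear operator on polynomials. Much less is known about $F(\lambda)$. Feigin and
Makhlin \cite{FM} gave a local criterion for a point to be a vertex, and treated the
permutation vertices and the simple vertices. Fang, Fourier, Litza and Pegel \cite{FFLP}
point out that the total number of vertices is not known, and discuss a quantitative
comparison of the two polytopes. Fourier \cite{F} recently proved the Hibi--Li
conjecture together with a marked version; the weak inequality $F(\lambda)\ge V(\lambda)$
belongs to that work. Here we adapt the method of \cite{GKT} to compute $F(\lambda)$, to
decide when the inequality is strict, and to estimate the gap.

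A \emph{state} is a pair $(X,M)$ of disjoint finite sets of positive integers, called
\emph{particles} and \emph{marks}. We identify it with the monomial
$\prod_{i\in X}x_i\prod_{j\in M}y_j$. A \emph{move} is a set, possibly empty, of integer
segments $[c,d]$ with $1\le c<d$ and with disjoint interiors, such that $d\in X$ and no
mark lies strictly between $c$ and $d$. The particles in $(c,d]$ \emph{jump} to $c$, and
all other particles \emph{stay}. The result is the following state $(X',M')$. The set
$X'$ consists of the staying particles and the left ends $c$. To obtain $M'$, take for
every staying particle the nearest element of $X\cup M$ on its left, and keep this
element if it is a mark or a jumping particle. Let $A$ be the linear operator that sends
a state to the sum of the results of all its moves.

\begin{thm}\label{t:op}
Set $\varepsilon_k=1$ if $\lambda_k<\lambda_{k+1}$, and $\varepsilon_k=0$ otherwise.
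Then $F(\lambda)$ is the value of the polynomial
$$
A\bigl(x_n^{\varepsilon_{n-1}}A\bigl(x_{n-1}^{\varepsilon_{n-2}}\cdots
A(x_2^{\varepsilon_1})\cdots\bigr)\bigr)
$$
at the point where all $x_i$ are $1$ and all $y_i$ are $0$.
\end{thm}

For $n=2,3,4,5$, this gives $F_n=2,7,42,425$, while $V_n=2,7,40,358$.

\begin{thm}\label{t:eq}
If $\lambda$ takes at most three distinct values, then $F(\lambda)=V(\lambda)$.
Otherwise $F(\lambda)>V(\lambda)$.
\end{thm}

Suppose that $\lambda$ takes three values with multiplicities $k$, $\ell$, $m$, listed
in increasing order of the values. Then the formula for $V(\lambda)$ in
\cite[Section 1]{GKT} yields
$$
F(\lambda)=\binom nk\binom nm+2\sum_{i\ge1}(-1)^i\binom n{k-i}\binom n{m-i}.
$$
For regular weights, the two polytopes are far apart:

\begin{thm}\label{t:gap}
There is a constant $c>0$ such that $F_n\ge e^{cn^2}V_n$ for all sufficiently large $n$.
\end{thm}

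\begin{thm}\label{t:lim}
The limit $\gamma=\lim_{n\to\infty}n^{-2}\log F_n$ exists, and it is positive and finite.
\end{thm}

We do not determine the value of $\gamma$.

\section{Recurrence relations}

We say that a pair $(a,b)$ lies in column $a$ and row $b$. Add to the roots the
\emph{sources} $s_k=(k+1,k)$, where $1\le k<n$, and the \emph{apex} $z=(0,n+1)$. Write
$(a,b)\lhd(a',b')$ if $a'<a$ and $b'>b$. A \emph{chain} from $s_k$ is a sequence
$s_k\lhd p_1\lhd\dots\lhd p_r\lhd z$, where $r\ge0$ and the $p_i$ are roots. Let
$\Delta_k$ be the convex hull of the indicator vectors of the sets $\{p_1,\dots,p_r\}$.
We will use the known Minkowski decomposition \cite{FFL,FM}
$$
FFLV(\lambda)=\sum_{k=1}^{n-1}(\lambda_{k+1}-\lambda_k)\Delta_k .
$$
It identifies the vertices of $FFLV(\lambda)$ with certain tuples of chains, one from
each source $s_k$ with $\varepsilon_k=1$. A tuple gives a vertex if and only if, for
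some weights $w_p$ on the roots, each of its chains is the unique heaviest chain from its
source.

A \emph{step} is a pair $(p,p')$ with $p\lhd p'$. It has \emph{tail} $p$ and \emph{head}
$p'$. Two steps $(p,p')$ and $(q,q')$ \emph{overlap} if $p\lhd q'$ and $q\lhd p'$, that
is, if the open rectangles spanned by them intersect. A set of steps is
\emph{admissible} if any two overlapping steps in it have the same head. The next
statement is closely related to the criterion in \cite{FM}. Its proof uses a variant of
the ordering of disjoint rectangles in \cite{GY}.

\begin{prop}\label{p:adm}
A tuple of chains gives a vertex if and only if its steps form an admissible set.
Moreover, suppose that initial parts of the chains are prescribed, and that their steps
form an admissible set. Then they can be completed to a tuple that gives a vertex.
\end{prop}

\begin{proof}
Given weights $w$, put $\varphi(z)=0$ and
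$\varphi(p)=w_p+\max_{q\rhd p}\varphi(q)$ for all roots $p$. The map $w\mapsto\varphi$
is a homeomorphism onto the space of functions vanishing at $z$. The weights that select
a given vertex form an open set, so we may restrict ourselves to injective $\varphi$.
The heaviest chain then goes from each of its points $p$ to the \emph{successor} of $p$,
which is the point $q\rhd p$ with the largest value of $\varphi$. If two such steps
$(p,p')$ and $(q,q')$ overlap, then $\varphi(p')\ge\varphi(q')\ge\varphi(p')$, and hence
$p'=q'$.

Conversely, take an admissible set of steps. Draw an arrow from a head $h$ to a different
head $h'$ if $p\lhd h'$ for some step $(p,h)$ of the set. Suppose that the arrows form a
cycle, and take a shortest one. It is given by steps $(p_i,h_i)$ with $p_i\lhd h_{i+1}$,
the indices being cyclic. Its length is at least $3$ by admissibility. By minimality,
$p_j\lhd h_i$ holds only for $j=i-1$ and $j=i$. Choose $i$ so that the row of $p_i$ is
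the largest. For $h=h_i$ and $h=h_{i+1}$, the relation $p_j\lhd h$ then depends only on
the columns. So one of the sets $\{i-1,i\}$ and $\{i,i+1\}$ contains the other, which is
false.

Thus there is an injective $\varphi$ that decreases along the arrows and is larger at the
heads than at all other points. Adding a constant, we make $\varphi(z)=0$. The head of
every given step is the successor of its tail. This proves both statements.
\end{proof}

Forgetting the row $b=n$ projects $FFLV(\lambda)$ onto
$FFLV(\lambda_1,\dots,\lambda_{n-1})$. In contrast with the projection in \cite{GKT}, it
need not send vertices to vertices. The marks record this failure.

\begin{proof}[Proof of Theorem \ref{t:op}]
Consider an arbitrary tuple of chains, and read it along the rows $b=2,\dots,n$. A step
is \emph{open} in row $b$ if its tail lies in an earlier row and its head does not. Place
a particle in every column that contains the tail of an open step. In particular, if
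$\varepsilon_{b-1}=1$, then the source $s_{b-1}$ adds a particle in column $b$ before row
$b$ is read.

Suppose that steps $(p,p')$ and $(q,q')$ with $p'\ne q'$ overlap, and that the row $b$ of
$p'$ is not later than the row of $q'$. Both steps are open in row $b$. Call this a
conflict of the \emph{first kind} if the column of $q$ does not exceed that of $p$, and
of the \emph{second kind} otherwise. If both heads are in the same row, then we name the
steps so that the conflict is of the first kind.

Tuples without conflicts of the first kind are in bijection with sequences of moves in
which the restriction on marks is disregarded. Namely, a head $(c,b)$ gives the segment
$[c,d]$, where $d$ is the largest column of a tail with this head. The absence of
conflicts of the first kind says exactly that all particles in $(c,d]$ go to this head.
After row $n$, all particles jump to the column $0$ of the apex. In these terms, a
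conflict of the second kind is the following event:
\begin{itemize}
\item[$(*)$] a particle $e$ stays during a move containing a segment with right end
$d<e$, and the next jump of $e$ ends in a column $c'<d$.
\end{itemize}
It remains to prove that $(*)$ occurs if and only if a mark lies inside a segment of some
move or is present in the final state.

Every mark $d$ is created as the right end of a segment, next to a staying particle $e$.
As long as $e$ stays, no particle lands in $[d,e)$, so the mark remains the nearest
element on the left of $e$. It disappears when $e$ jumps. Hence, if this mark lies inside
a segment or survives to the end, then $e$ jumps to a column less than $d$, and $(*)$
occurs.

Conversely, take an occurrence of $(*)$ with $e-d$ as small as possible. Let $e_0\ge d$ be
the nearest particle or mark on the left of $e$ before the move in question. Suppose that
$e_0$ is a staying particle, so that $e_0>d$. If it stays until $e$ jumps, then it also
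jumps to $c'$, and we can replace $e$ by $e_0$. If it jumps earlier, then we can replace
$d$ by the right end of its segment. Both cases contradict minimality. So $e_0$ is a mark
after the move, and it remains one until $e$ jumps. Since $c'<e_0<e$, it lies inside the
segment of that jump or is present in the final state.
\end{proof}

\noindent{\sc Example: $n=3$ and $n=4$.}
We have $A(x_2)=x_1+x_2$ and
$$
A(x_3A(x_2))=2x_1+x_2+2x_1x_2+x_1x_3+x_2x_3+x_1y_2x_3 .
$$
Hence $F_3=7$. After multiplication by $x_4$, the six monomials have respectively $4$,
$6$, $6$, $6$, $8$ and $2$ moves that leave no marks. Hence $F_4=8+6+12+6+8+2=42$. The
last two vertices project to a point that is not a vertex.

\section{Projections along one coordinate}

In this section, we prove Theorem \ref{t:eq}. For a set $C$ of roots, the marked
chain-order polytope $P_C$ of \cite{FFLP} is given by $u_{a,a}=\lambda_a$, by $u_q\ge0$
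for $q\in C$, and by
\begin{equation}\label{e:path}
u_{q_0}+u_{q_1}+\dots+u_{q_r}\le u_{q_{r+1}}
\end{equation}
for all paths $q_0\prec\dots\prec q_{r+1}$, $r\ge0$, whose inner elements are in $C$ and
whose ends are not. It is $GZ(\lambda)$ if $C$ is empty, and $FFLV(\lambda)$ if $C$
contains all roots. By \cite[Section 2]{FFLP}, replacing $u_q$ by
$u_q-\max_{q'\prec q}u_{q'}$ for all $q\in C$ is a bijection from $GZ(\lambda)$ to $P_C$.
It is called the transfer map.

Fix a root $p\notin C$, put $C'=C\cup\{p\}$, and write $v$ for the vector of all
coordinates except $u_p$. The inequalities \eqref{e:path} for the paths that end or start
at $p$ can be written as $f(v)\le u_p\le g(v)$. Here $f$ is the maximum of the sums
$v_{q_0}+\dots+v_{q_r}$ over the paths ending at $p$, and $g$ is the minimum of
$v_{q_{r+1}}-v_{q_1}-\dots-v_{q_r}$ over the paths starting at $p$. The polytopes $P_C$
and $P_{C'}$ project onto the same polytope $Q$, with fibers
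$$
[f(v),g(v)]\quad\text{and}\quad[0,g(v)-f(v)].
$$

\begin{prop}\label{p:fib}
Over every $v\in Q$, the polytope $P_{C'}$ has at least as many vertices as $P_C$. The two
numbers are equal if $\lambda$ takes at most three values.
\end{prop}

The first statement is close to the monotonicity proved in \cite{F}. We need it for
arbitrary $C$ and for each fiber separately, so we give a full proof. By a \emph{segment
at} $v$, we mean a nondegenerate segment in $Q$ with midpoint $v$.

\begin{lem}\label{l:split}
If $v$ is not a vertex of $Q$ and $f(v)<g(v)$, then $f$ or $g$ is constant on some segment
at $v$.
\end{lem}

\begin{proof}
Near $v$, the polytope $Q$ is defined by the conditions not involving $p$. Call a path
avoiding $p$ \emph{tight} if \eqref{e:path} is an equality at $v$. Call $q\in C$
\emph{critical} if it lies on a tight path. If $v_q>0$ for a noncritical $q\in C$, then
$v_q$ can be varied in both directions. At most one of $f$ and $g$ depends on $v_q$, and
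we are done. So assume that $v_q=0$ for all noncritical $q\in C$.

Choose $d\ne0$ with $v\pm d\in Q$. If $q=q_i$ is an inner element of a tight path, put
$$
\sigma_q=v_{q_0}+\dots+v_{q_{i-1}},\qquad \tau_q=\sigma_q+v_q,
$$
and let $\sigma'_q$, $\tau'_q$ be the same sums for $d$. These numbers do not depend on
the path. Indeed, exchanging the final parts of two tight paths through $q$ gives tight
paths again, and the equalities of tight paths hold for $d$ as well. Choose $\theta$ with
$f(v)<\theta<g(v)$, and let $\chi$ be the indicator function of $(-\infty,\theta)$. Define
$$
d^-_q=\begin{cases}
d_q\,\chi(v_q)&\text{if } q\notin C,\\
\tau'_q\,\chi(\tau_q)-\sigma'_q\,\chi(\sigma_q)&\text{if $q$ is critical},\\
0&\text{otherwise},
\end{cases}
$$
and $d^+=d-d^-$. The sum of $d^-$ along a tight path telescopes, so $d^-$ satisfies the
equalities of all tight paths. It also vanishes at the pairs $(a,a)$ and at all $q\in C$
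with $v_q=0$. Hence $v\pm\epsilon d^-$ and $v\pm\epsilon d^+$ lie in $Q$ for small
$\epsilon$.

Consider a path on which $f(v)$ is attained. Its first element has
$v_{q_0}\le f(v)<\theta$. If $q$ is a critical element on it, then $\tau_q\le f(v)$,
because the part of the path up to $q$ can be replaced by a part of a tight path. So $d^+$
vanishes along this path, and $f$ is locally constant in the direction $d^+$. In the same
way, a path on which $g(v)$ is attained has $v_{q_{r+1}}\ge g(v)$, and $\sigma_q\ge g(v)$
at its critical elements. So $g$ is locally constant in the direction $d^-$. At least one
of $d^+$ and $d^-$ is nonzero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:fib}]
The function $f$ is convex, and $g$ is concave. Therefore, $(v,f(v))$ is a vertex of $P_C$
if and only if $f$ is affine on no segment at $v$. The same criterion applies to the other
three ends of the two fibers. Moreover, $g-f$ is affine on a segment if and only if both
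$f$ and $g$ are.

If $v$ is a vertex of $Q$, then the ends of both fibers are vertices, and the fibers have
equal lengths. Suppose that $v$ is not a vertex. If $f(v)=g(v)$, then the nonnegative
concave function $g-f$ vanishes on every segment at $v$, and neither fiber contains a
vertex. If $f(v)<g(v)$, then $P_C$ has at most one vertex over $v$ by Lemma
\ref{l:split}. If it has one, then $g-f$ is affine on no segment at $v$, so
$(v,g(v)-f(v))$ is a vertex of $P_{C'}$. The point $(v,0)$ is not a vertex.

For the second statement, suppose that $f(v)<g(v)$ and that $(v,g(v)-f(v))$ is a vertex of
$P_{C'}$. Let $u\in GZ(\lambda)$ be its preimage under the transfer map. All entries of
$u$ are values of $\lambda$. Otherwise, we could shift all entries equal to some other
number by $\pm\epsilon$, and the transfer map would be affine along this variation. Now
$\max_{q\prec p}u_q=f(v)$ and $u_p=g(v)$. Since $\lambda$ takes at most three values, we
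have $f(v)=\lambda_1$ or $g(v)=\lambda_n$. In the first case, every sum in the definition
of $f$ is at least $\lambda_1$ on $Q$ and equals $\lambda_1$ at $v$. So $f$ is constant on
every segment at $v$. Then $g$ is affine on none of them, and $(v,g(v))$ is a vertex of
$P_C$. The second case is symmetric.
\end{proof}

We now construct additional vertices. Say that an entry $u_{a,b}$ is \emph{supported} if
it equals $u_{a,b-1}$ or $u_{a+1,b}$. The vertices of $GZ(\lambda)$ are exactly the points
whose entries at all roots are supported; this follows by iterating the projection in
\cite[Section 2]{GKT}.

Let $C$ be a set of roots $(a,b)$ with $a>1$ and $b<n$, at mutual distances at least $3$
in the maximum norm. A \emph{$C$-pinched array} is a function $u$ on $\Pi\setminus C$ with
$u_{a,a}=\lambda_a$ and $u_p\le u_q$ for $p\prec q$, which has two more properties. First,
\begin{equation}\label{e:pinch}
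u_{a-1,b-1}<u_{a-1,b}=u_{a,b-1}<u_{a+1,b}=u_{a,b+1}<u_{a+1,b+1}
\end{equation}
for all $(a,b)\in C$. Second, the entries at all roots outside $C$ are supported, except
for the entries $u_{a-1,b}$ and $u_{a,b+1}$ with $(a,b)\in C$.

Setting $u_{a,b}=u_{a+1,b}-u_{a,b-1}$ on $C$ turns such an array into a vertex of $P_C$.
Indeed, all four inequalities \eqref{e:path} through $(a,b)\in C$ become equalities, and
they imply both equalities in \eqref{e:pinch}. So the equalities that hold at this point
determine all its coordinates, by induction on $b-a$. On the other hand,
\eqref{e:pinch} is impossible if $u_{a-1,b}$ and $u_{a,b+1}$ are both supported, since both
would have to equal $u_{a,b}$.

\begin{proof}[Proof of Theorem \ref{t:eq}]
If $\lambda$ takes at most three values, add the roots to $C$ one at a time and apply
Proposition \ref{p:fib}. Suppose that $\lambda$ takes values $c_1<c_2<c_3<c_4$. Fill the
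diagonals $b-a=1,\dots,n-4$ by deleting one entry from the preceding diagonal each time,
so that the diagonal $b-a=n-4$ reads $c_1,c_2,c_3,c_4$. Let $p=(2,n-1)$, and put
$$
u_{1,n-2}=c_1,\quad u_{1,n-1}=u_{1,n}=c_2,\quad u_{2,n}=c_3,\quad u_{3,n}=c_4 .
$$
This array is $\{p\}$-pinched. It gives a vertex of $P_{\{p\}}$ in a fiber that contains no
vertex of $GZ(\lambda)$. By Proposition \ref{p:fib}, we obtain $F(\lambda)>V(\lambda)$.
\end{proof}

\section{Proof of Theorem \ref{t:gap}}

Here $\lambda=(1,\dots,n)$. We show that most vertices of $GZ(\lambda)$ can be pinched
independently in many places. This is a pattern argument of the kind introduced by Kesten
\cite{Ke}.

Let $Z(C)$ be the number of $C$-pinched arrays. For every set $C_0$ satisfying the above
conditions on $C$, we have
\begin{equation}\label{e:sum}
F_n\ge\sum_{C\subset C_0}Z(C).
\end{equation}
Indeed, Proposition \ref{p:fib} gives an injection from the vertices of $P_C$ to those of
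$P_{C_0}$ that preserves the coordinates outside $C_0$. For a pinched array, these
coordinates determine $C$ as the set of elements of $C_0$ at which \eqref{e:pinch} holds.
Finally, $P_{C_0}$ has at most $F_n$ vertices.

For a vertex $u$ of $GZ(\lambda)$ and a root $p$, put $f_p=\max_{q\prec p}u_q$ and
$g_p=\min_{q\succ p}u_q$. Let $E(u)$ be the set of roots with $f_p<g_p$.

\begin{lem}\label{l:many}
We have $V_n\ge2^{n^2/8-O(n)}$. There is $\delta>0$ such that, for large $n$, at least half
of the vertices satisfy $|E(u)|\ge\delta n^2$.
\end{lem}

\begin{proof}
For every root, let $u_{a,b}$ be an even integer nearest to $(a+b)/2$. There are two choices
if $a+b\equiv2\pmod4$, and one otherwise. In all cases, $u_{a,b}$ is supported and lies
between $u_{a,b-1}$ and $u_{a+1,b}$. This gives the first statement.

A vertex is determined by the entries with $b-a=1$ and the two subsets
$$
E^+=\{p:u_p<g_p\},\qquad E^-=\{p:f_p<u_p\}
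$$
of $E(u)$. To see this, let $b-a\ge2$, and suppose that the preceding diagonals are known.
Put $\alpha=u_{a,b-1}$ and $\beta=u_{a+1,b}$. There is a choice for $u_{a,b}$ only if
$\alpha<\beta$. If $u_{a+1,b-1}>\alpha$, then $u_{a,b}=\beta$ exactly when
$(a,b-1)\in E^+$. Otherwise, $u_{a,b}=\alpha$ exactly when $(a+1,b)\in E^-$. Thus at most
$2^n\bigl(\sum_{j\le\delta n^2}\binom{n^2}j\bigr)^2$ vertices have $|E(u)|<\delta n^2$.
This is less than $V_n/2$ if $\delta$ is small and $n$ is large.
\end{proof}

Fix an integer $L\ge32/\delta$. The \emph{window} of a root $p=(a,b)$ is the square of
radius $L+2$ centered at $p$. Call $p$ \emph{good} for $u$ if its window consists of roots
and, for some $\alpha<\beta$,
\begin{gather}
u_{a-1,b}=u_{a,b-1}=\alpha,\qquad u_{a+1,b}=u_{a,b+1}=\beta,\label{e:g1}\\
u_{a-1-L,b-1},\ u_{a-1,b-1-L}<\alpha,\qquad u_{a+1+L,b+1},\ u_{a+1,b+1+L}>\beta.\label{e:g2}
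\end{gather}

\begin{lem}\label{l:good}
All but $8n^2/L+O(Ln)$ elements of $E(u)$ are good.
\end{lem}

\begin{proof}
The condition on the window excludes $O(Ln)$ roots. Call $(a,b)$ a \emph{dead end} if
$u_{a-1,b}<u_{a,b}<u_{a,b+1}$. The value at a dead end occurs only once on its diagonal and
on no later diagonal. So there are at most $n$ dead ends.

Let $(a,b)\in E(u)$ and $u_{a-1,b}\ne u_{a,b-1}$. We have $u_{a-1,b}<u_{a+1,b}$, and both
$u_{a,b}$ and $u_{a-1,b}$ are supported. It follows that
$u_{a-1,b}=u_{a-1,b-1}<u_{a,b-1}$. If $u_{a,b}>u_{a,b-1}$, then $(a,b-1)$ is a dead end.
Otherwise, $(a,b)$ is one. The other equality in \eqref{e:g1} is symmetric. Hence
\eqref{e:g1} fails for only $O(n)$ elements of $E(u)$.

Suppose that \eqref{e:g1} holds but $u_{a-1,b-1-L}=\alpha$. Then $\alpha$ occurs more than
$L$ times in column $a-1$. There are at most $n^2/L$ such pairs $(a,\alpha)$. For each of
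them, at most two values of $b$ satisfy $u_{a,b-1}=\alpha<u_{a,b+1}$. The other three
inequalities in \eqref{e:g2} are treated in the same way.
\end{proof}

Let $p=(a,b)$ be good. Put $D=\{(a',b')\in\Pi:a'<a,\ b'<b\}$, and let $Y$ be the set of
elements of $D$ with value $\alpha$. By \eqref{e:g2}, it lies in an $L\times L$ square
inside the window. Let $\alpha^-$ be the largest value on $D\setminus Y$. This value occurs
in $D$ in column $a-1$. Indeed, follow equal supporting entries starting from any
occurrence. We stay in $D$ until we reach this column, and we cannot stop earlier at a pair
$(a',a')$, because $a'<u_{a-1,a-1}<\alpha$.

Replace all entries on $Y$ by $\alpha^-$. The array remains monotone. A changed entry in
column $a'<a-1$ is supported by its neighbor in column $a'+1$. A changed entry in column
$a-1$ is supported by the preceding entry of that column. An unchanged entry can lose its
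support only if it equals $\alpha$ and lies at $(a',b)$ with $a'<a$. For $a'<a-1$, it is
still supported by $u_{a'+1,b}=\alpha$.

Perform the symmetric operation with the value $\beta$ and the region $a'>a$, $b'>b$, and
erase $u_p$. We obtain a $\{p\}$-pinched array. The vertex $u$ is recovered from it, from
the two changed sets and from $u_p\in\{\alpha,\beta\}$. For these data, there are at most
$H=2\cdot4^{L^2}$ possibilities.

Let $C_0$ consist of the roots in one coset of $(2L+6)\mathbb Z^2$ whose windows consist of
roots. These windows are disjoint. So the operations can be performed simultaneously at any
set $C$ of good elements of $C_0$, and each $C$-pinched array arises at most $H^{|C|}$
times. If $N(u)$ is the number of good elements of $C_0$, then \eqref{e:sum} gives
$$
F_n\ge\sum_u(1+H^{-1})^{N(u)} .
$$
By Lemmas \ref{l:many} and \ref{l:good}, at least half of the vertices have at least
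$\delta n^2/2$ good roots when $n$ is large. Put $L_1=(2L+6)^2$. For a suitable coset, at
least $V_n/(2L_1)$ vertices satisfy $N(u)\ge\delta n^2/(2L_1)$. Theorem \ref{t:gap} follows.

\section{Proof of Theorem \ref{t:lim}}

The polytope $\Delta_k$ has $\binom nk$ vertices, so $F_n\le2^{n^2}$. A lower bound
exponential in $n^2$ follows from Lemma \ref{l:many} and Theorem \ref{t:eq}. It remains to
prove convergence. We will cut a configuration into almost straight blocks and assemble a
much larger configuration from independent copies of them. This scheme is modeled on the
variational principle of \cite{CKP}, but no result of that paper is used.

\subsection*{Threads}
Let $W_n$ be the number of families of sequences $s_k\lhd p_1\lhd\dots\lhd p_r$, one for
every $k<n$, such that $r\ge0$, the $p_i$ are roots, and no two distinct steps overlap.
Clearly, $W_n\le W_{n+1}$. We also have
\begin{equation}\label{e:W}
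n^{-n}W_n\le F_n\le n^{2n}W_n .
\end{equation}
For the first inequality, complete the family to a vertex by Proposition \ref{p:adm}, and
remember the lengths of the sequences. For the second, cut the $k$-th chain of a vertex just
before it reaches $z$ or a chain with a smaller index, and remember the next point. Hence it
suffices to study $W_n$.

A \emph{thread} is a sequence of integer segments $I(t)=[l(t),r(t)]$ with $l(t)<r(t)$,
defined on an interval of integer times. At each time, we require that either $I(t+1)=I(t)$
or $l(t+1)=r(t)$. A \emph{bundle} is a set of threads whose segments have disjoint interiors
at each time. The threads of a bundle keep their order from left to right.

Represent a step from $(a,b)$ to $(a',b')$ by the segment $[-a,-a']$ at the times
$b,\dots,b'-1$. Then $W_n$ is the number of bundles with the following properties: all times
are less than $n$, all segments lie in $(-\infty,-1]$, and the $k$-th thread is either absent
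or starts at time $k$ with $l(k)=-k-1$. Extend the $k$-th thread, if present, by
$$
I(t)=[t-2k-1,\,t-2k]\qquad(0\le t<k).
$$
We still have a bundle. All its threads now start at time $0$ and lie in $[-2n,0]$.

We need two operations. The first is \emph{cabling} with a factor $K$. It replaces a thread by
$K$ threads and multiplies its time interval by $K$. Let $I(t)=[l,r]$ and $0\le s<K$. The
segments at time $Kt+s$ join consecutive terms of the sequence
$$
Kl+s,\ \dots,\ Kl+K-1,\ Kr,\ \dots,\ Kr+s
$$
if $I(t+1)\ne I(t)$. If $I(t+1)=I(t)$, or if $t$ is the last time, we use this sequence with
$s=0$. Between the times $Kt$ and $K(t+1)$, the cable lies in $[Kl(t),Kr(t+1)]$. Cabling turns
bundles into bundles. Indeed, if a thread moves on from $[l,r]$, then another thread with left
end $r$ cannot remain in place.

The second operation is \emph{joining} with a delay $d$. Suppose that one bundle ends at time
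$t$ with left ends $l_1<\dots<l_q$, and another starts at time $t$ with left ends
$l'_1<\dots<l'_q$, where $|l_i-l'_i|<d$. In each thread of the first bundle, shorten the last
segment to length $1$ throughout the time it is used, keeping its left end. Translate the
second bundle by $2d$ in time and by $d$ in space. At time $t+s$, where $0\le s<2d$, use the
unit segments with left ends $\min(l_i+s,\,l'_i+d-1)$. The result is a single bundle.

\subsection*{Cutting into blocks}
Fix an integer $\Lambda\ge8$. By strict concavity and compactness, there is $\xi>0$ with the
following property. Suppose that $\Lambda^9$ nonnegative numbers $x_j$ have mean
$\mu\le\Lambda$, and that the mean of $\sqrt{1+x_j}$ exceeds $\sqrt{1+\mu}-\xi$. Then
$|x_j-\mu|\le\Lambda^{-8}$ for all $j$. Choose an integer $J\ge\Lambda/\xi$, and put
$U_i=\Lambda^{8+9i}$ for $0\le i\le J$. From now on, $n$ is large in terms of $\Lambda$, and
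all constants in $O(\cdot)$ are absolute.

Stop every thread at its last time divisible by $U_J$. Delete the $k$-th thread if this time is
less than $k$. This changes the number of bundles by a factor $e^{o(n^2)}$. Let $n'\le2n$ be the
least multiple of $U_J$ with $n'\ge n$. For the purposes of the next paragraph, extend the
functions $l$ and $r$ of all threads to $[0,n']$ by their last values.

Divide $[0,n']$ into intervals of length $U_i$. Let $\Phi_i$ be the mean of $\sqrt{1+\mu}$ over
all these functions and intervals, where $\mu$ is the slope of the chord. The mean slope is at
most $2$, so concavity gives $1\le\Phi_0\le\dots\le\Phi_J<2$. Choose $i\ge1$ with
$\Phi_i-\Phi_{i-1}\le1/J$, and put
$$
U=U_i,\qquad m=\Lambda^{-5}U,\qquad T=\Lambda^2m,\qquad \eta=m/\Lambda .
$$
Call the intervals of length $U$ \emph{epochs}, and divide them into \emph{slabs} of length $T$.
A function is \emph{straight} on an epoch if its chord has slope at most $\Lambda$ and the
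function stays within $m/\Lambda^2=\Lambda^{-7}U$ of this chord. For all but a fraction
$3/\Lambda$ of the pairs (function, epoch), the slope is at most $\Lambda$ and the defining
property of $\xi$ applies to the $\Lambda^9$ subintervals. By monotonicity, the distance to the
chord is then at most $\Lambda^{-8}U+(\Lambda+1)\Lambda^{-9}U$, and the function is straight.

In each epoch, take the threads that exist throughout it and whose index $k$ is at most its
starting time. Split them into groups of $m$ consecutive threads, leaving fewer than $m$ at each
end. For a group $G$, let $l_G$ be the function $l$ of its leftmost thread, and let $r_G$ be the
function $r$ of its rightmost thread. Call $G$ \emph{regular} if $l_G$ and $r_G$ are straight and
$r_G-l_G\le\Lambda m$ at both ends of the epoch. A \emph{block} is a regular group restricted to
one slab.

Average over the $m$ possible offsets of the splitting. For some offset, the number of threads in
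groups with non-straight $l_G$ or $r_G$ is at most the number of non-straight functions. At most
$4n/\Lambda$ threads belong to groups that violate the condition on the width. Threads whose index
exceeds the end of the epoch have prescribed segments throughout it. Apart from these, only
$O(n^2/(\Lambda T))$ pairs (thread, slab) lie outside the blocks.

The \emph{type} of a bundle consists of the number $i$, the last times of the threads, all segments
at times divisible by $T$, the list of regular groups, and all parts of threads outside the blocks.
All data except the last item have $e^{O(n^2/T)}$ possible values for each $i$. Given its first and
last segments, a thread in a slab is determined by $l$. If $l$ increases by $h$ in the slab, there
are at most $\binom{T+h}T\le(e(1+h/T))^T$ choices. The sum of all increments $h$ is at most $2n^2$.
By concavity of the logarithm, the number of types is $\exp O(n^2\Lambda^{-1}\log\Lambda)$.

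Fix a most frequent type. For each of its blocks $B$, let $N_B$ be the number of different
\emph{fillings} of $B$ that occur in bundles of this type. Then
\begin{equation}\label{e:blocks}
\sum_B\log N_B\ge\log W_n-O(n^2\Lambda^{-1}\log\Lambda).
\end{equation}

Consider a block with group $G$ and slab $[t_0,t_0+T]$. Let $\ell$ be the chord of $l_G$ on this
slab, let $\mu$ be its slope, and put $w=r_G(t_0)-l_G(t_0)$. These data depend only on the type. The
slopes of the chords of $l_G$ and $r_G$ on the epoch differ by at most $\Lambda m/U$. So $r_G-l_G$
varies by at most $5m/\Lambda^2$ on the slab, while $|l_G-\ell|\le2m/\Lambda^2$. Thus every filling
satisfies
\begin{equation}\label{e:strip}
\begin{gathered}
|l_G-\ell|\le\eta,\qquad |r_G-\ell-w|\le\eta,\\
0\le\mu\le\eta,\qquad m\le w\le2\Lambda m-2\eta .
\end{gathered}
\end{equation}

\subsection*{Assembling a large bundle}
Let $K$ be large, and put $K_1=\lfloor(1-7/\Lambda)K\rfloor$. Take one bundle of the chosen type,
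cable it with the factor $K$, and keep the $K_1$ leftmost threads of every cable. Label them $(k,c)$,
where $0\le c<K_1$ is counted from the left.

For each block, erase the cables of its group between the times $Kt_0$ and $K(t_0+T)$. In their place,
insert $KK_1$ fillings of this block, chosen independently. The filling with indices $0\le i<K$ and
$0\le j<K_1$ is translated so that it starts at time $Kt_0+iT$ and its line $\ell$ falls on the line
$$
\tau\mapsto K\ell(\tau/K)+3\eta K+j(w+2\eta).
$$
For each $i$, we get $K_1m$ threads. They inherit the labels of the erased threads in their order.

By \eqref{e:strip}, fillings with different $j$ do not overlap. Since $w/\Lambda\ge\eta$, all of them
lie between $K\ell(\tau/K)+2\eta K$ and $K\ell(\tau/K)+Kw-2\eta K$. For $Kt\le\tau\le K(t+1)$, this range
is contained in $[Kl_G(t+1),Kr_G(t)]$, where $l_G$ and $r_G$ refer to the bundle that we cabled. So the
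fillings overlap neither the remaining cables nor the fillings of other blocks.

We have obtained a bundle on each time interval $[jT,(j+1)T]$. At a common end of two such intervals,
the left ends of equally labeled threads differ by at most $2\Lambda m$, unless this time is divisible by
$KT$. In the latter case they differ by at most $4\Lambda mK$, because each is within $2\Lambda mK$ of its
position in the cable. Join all these bundles along the threads that continue, using the delays
$2\Lambda m+1$ and $4\Lambda mK+1$. The sum of the delays is at most $D=\lceil16Kn/\Lambda\rceil$.
Translate the result by $-D$ in space and by $D+K+1$ in time. All segments now lie in $(-\infty,-1]$, and
all times are less than $N=Kn+3D+K+2$.

It remains to attach the threads to sources. Give the thread $(k,c)$ the number
$$
\kappa=K(k+1)-c+D .
$$
These numbers strictly increase from right to left, and $D+K+1\le\kappa<N$. The thread starts at time
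$D+K+1$, with its left end at distance $Kk-1$ to the left of $-\kappa-1$. Until it has covered this
distance, it consists of unit segments and belongs to no filling. Indeed, this part comes from the times
$t<k$ of the original thread and from joining. So it first reaches the segment $[-\kappa-1,-\kappa]$ at a
time $\kappa'\ge D+K+Kk\ge\kappa$.

Erase the thread before time $\kappa'$, and let it wait on this segment from time $\kappa$ to time
$\kappa'$. No overlaps appear when this is done for all threads. The threads on the right of a waiting
thread have smaller numbers, so they lie in $[-\kappa,\infty)$. Those on the left either wait on other unit
segments or lie to the left of the erased part.

The resulting bundle is counted by $W_N$. Its left ends determine all the chosen fillings, so
$$
\log W_N\ge KK_1\sum_B\log N_B .
$$
Let $K\to\infty$, and use \eqref{e:blocks} and the monotonicity of $W_N$. We obtain
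$$
\liminf_{N\to\infty}\frac{\log W_N}{N^2}\ge
\frac{1-7/\Lambda}{(1+48/\Lambda+1/n)^2}
\left(\frac{\log W_n}{n^2}-O\Bigl(\frac{\log\Lambda}\Lambda\Bigr)\right).
$$
Take the upper limit as $n\to\infty$, and then let $\Lambda\to\infty$. It follows that $n^{-2}\log W_n$
converges. By \eqref{e:W}, this completes the proof of Theorem \ref{t:lim}.

\subsection*{Open problems}
\begin{enumerate}
\item Compute $\gamma$, or find close upper and lower bounds for it.
\item Find an explicit formula for $F(\lambda)-V(\lambda)$ when $\lambda$ takes four distinct values.
\item Extend the operator $A$ to faces of all dimensions and to the FFLV polytopes of type $C$.
\end{enumerate}

\end{document}
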